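# A necessary and sufficient condition for solving the parabolic Anderson model with time-fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\mathcal Lu+\lambda u\diamond\dot W$, where $\mathcal L$ generates a symmetric Lévy process with exponent $\Psi$. The Gaussian noise has Hurst index $H\in(\frac12,1)$ in time and an arbitrary nonnegative spatial covariance with spectral measure $\mu$. Under mild assumptions on $\Psi$, an integrable Skorohod solution exists for every $\lambda$ if and only if
$$\int(1+\Psi)^{-2H}\,d\mu<\infty\qquad\text{and}\qquad \mu\{\Psi\le R\}=o\big(R^{2H}/(\log R)^{2H-1}\big).$$
The first condition is Balan's criterion for the additive equation. The second comes from thick points of the Lévy path. It follows from the first for power laws, but not in general. A global square-integrable solution exists if and only if $\mu\{\Psi\le R\}=o(R)$. We also solve the Wick-ordered heat equation with three-dimensional spatial white noise for all times.

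## 1. Introduction

### 1.1 Setting

Let $X$ be a symmetric Lévy process in $\mathbb R^d$ with generator $\mathcal L$ and $\mathbf Ee^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. We assume throughout:

* **(L1)** $\Psi(\xi)\ge|\xi|^{\beta_0}$ for some $\beta_0>0$ and all large $|\xi|$. In particular, $X_t$ has a smooth density $p_t$.
* **(L2)** $p_t(0)\le C_0\,p_{2t}(0)$ for $0<t\le1$.

Both hold if $\Psi(\xi)\asymp\sum_k|\xi_k|^{\beta_k}$ at infinity. This covers Brownian motion and isotropic, anisotropic and relativistic stable processes. The existence results do not use (L2).

Let $f$ be a nonnegative tempered measure that is the Fourier transform of a nonnegative tempered measure $\mu$. Let $\gamma(w)=|w|^{2H-2}$ with $\frac12<H\le1$. The case $H=1$ is time-independent noise. Let $W$ be the isonormal process on the Hilbert space $\mathcal H$ generated by $\mathcal D=C_c^\infty(\mathbb R\times\mathbb R^d)$ and
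$$\langle\varphi,\psi\rangle=\iint\psi\,\Gamma\varphi\,ds\,dy,\qquad \Gamma\varphi(s,y)=\iint\gamma(s-r)e^{i\xi\cdot y}\hat\varphi(r,\xi)\,\mu(d\xi)\,dr .$$
We write $\mathbb P,\mathbb E$ for the noise and $\mathbf P,\mathbf E$ for the independent paths. For $\lambda>0$ we consider
$$\partial_tu=\mathcal Lu+\lambda\,u\diamond\dot W,\qquad u(0,\cdot)=1.\tag{1}$$

**Definition.** A *solution on $[0,T]$* is a jointly measurable, $\sigma(W)$-measurable field $u$ with $\sup_{t\le T,x}\mathbb E|u(t,x)|<\infty$ such that
$$\mathbb E[\Phi\,u(t,x)]=\mathbb E\Phi+\lambda\sum_k\int_0^t\!\!\int p_{t-s}(x-y)\,\Gamma\varphi_k(s,y)\,\mathbb E[\Phi_k\,u(s,y)]\,dy\,ds\tag{2}$$
for all $t\le T$, all $x$, and all $\Phi=\phi(W(\varphi_1),\dots,W(\varphi_n))$ with $\phi\in C_b^\infty$ and $\varphi_k\in\mathcal D$. Here $\Phi_k=\partial_k\phi(W(\varphi_1),\dots,W(\varphi_n))$.

This is the mild form of (1), with the Skorohod integral defined by its usual duality relation. Following Quastel, Ramírez and Virág [14], we require only a first moment.

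### 1.2 Previous results

For noise white in time, Dalang's condition $\int(1+\Psi)^{-1}d\mu<\infty$ governs both the additive and the multiplicative equation [7, 8]. For $\frac12<H<1$, Balan [1] proved that the additive equation $\partial_tu=\mathcal Lu+\dot W$ has a random field solution if and only if
$$I:=\int(1+\Psi)^{-2H}\,d\mu<\infty .$$

Less is known for (1).

* For $\mathcal L=\frac12\Delta$ and $f=|x|^{-\alpha}$, Balan and Tudor [3], extending Hu and Nualart [11], obtained an $L^2$ solution for $\alpha<2$, and a local one for $\alpha=2$. They showed that $\alpha<4H$ is necessary, and posed the problem of finding a necessary and sufficient condition.
* For $\mathcal L=-(-\Delta)^{\beta/2}$ and the same $f$, a global $L^2$ solution exists exactly when $\alpha<\beta$ [2]. See [5, 6] for critical and spatially rough power laws.
* For general $\mu$, Dalang's condition is sufficient [10, 16].
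* For time-independent white noise, the $L^2$ solution is only local when $d=2$ and does not exist when $d\ge3$ [9]. A global $L^1$ solution for $d=2$ was constructed in [14], as the density of a random shift of the noise. Its authors write that in three dimensions "the shift representation is not expected to hold".
* For a related pinning equation, Li, Song, Wei and Zhang [12] obtained $L^1$ solutions with no higher moments when the path has finite self-energy. For the power laws above, the expected self-energy is finite only if $\alpha<(2H-1)\beta$, which lies inside the $L^2$ range.

To our knowledge, no solution of (1) had been constructed for any $\alpha>\beta$, and no criterion was known for general $\mu$.

### 1.3 New results

Put $M(R)=\mu\{\Psi\le R\}$ and
$$\kappa=\limsup_{R\to\infty}\frac{M(R)(\log R)^{2H-1}}{R^{2H}},\qquad \rho=\limsup_{R\to\infty}\frac{M(R)}R .$$
Constants $c,C\in(0,\infty)$ depend only on $H$ and $\Psi$, and may change from line to line.

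**Theorem 1.**

1. Let $H<1$. If $I<\infty$ and $\lambda^2\kappa<c$, then (1) has a unique solution on every interval $[0,T]$. Moreover $u(t,x)>0$ almost surely for each $(t,x)$.
2. Let $H\le 1$. If (1) has a solution on some interval $[0,T]$ with $T>0$, then $I<\infty$ and $\lambda^2\kappa\le C$.
3. Let $H=1$. The conclusion of part 1 holds for every $\lambda$ if $\int\log(2+\Psi)(1+\Psi)^{-2}d\mu<\infty$.

Thus, for $\frac12<H<1$, **equation (1) is solvable for every $\lambda$ if and only if $I<\infty$ and $\kappa=0$. It is solvable for some $\lambda$ if and only if $I<\infty$ and $\kappa<\infty$.** For $H=1$ a logarithmic gap remains, which does not affect power laws.

**Theorem 2.** Let $\frac12<H\le1$.

1. If $\lambda^2T^{2H-1}\rho<c$, then (1) has a square-integrable solution on $[0,T]$.
2. If a solution satisfies $\mathbb Eu(t,x)^p<\infty$ for some $t>0$, $x$ and $p>1$, then $(p-1)\lambda^2t^{2H-1}\rho\le C$.

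Hence a global $L^2$ solution exists if and only if $\rho=0$, and a local one if and only if $\rho<\infty$. The case $M(R)\asymp R/\log R$ shows that $\rho=0$ is weaker than Dalang's condition.

**Corollary 3.** Let $\mathcal L=-(-\Delta)^{\beta/2}$ with $0<\beta\le2$, and let $\frac12<H\le1$. Suppose $\mu\{|\xi|\le r\}\asymp r^\alpha$ for large $r$. This includes $f=|x|^{-\alpha}$ and spatial white noise ($\alpha=d$). For every $\lambda>0$:

| Range | Solution of (1) |
|---|---|
| $\alpha<\beta$ | global and square integrable |
| $\alpha=\beta$ | global, but square integrable only for a finite time |
| $\beta<\alpha<2H\beta$ | global, with no moment of order $p>1$ at any $t>0$ |
| $\alpha\ge2H\beta$ | none, on any time interval |

In particular, the Wick-ordered heat equation with spatial white noise on $\mathbb R^3$ has a global solution. White noise on $\mathbb R^3$ and its sum with $\lambda$ times the occupation measure of an independent Brownian path on $[0,t]$ have equivalent laws.

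The table follows from the theorems because $M(R)\asymp R^{\alpha/\beta}$. The last sentence follows from Lemma 4 below and strict positivity.

More generally, let $H<1$ and suppose that $R^{-2H}M(R)$ is comparable to a monotone function $m(R)$ for large $R$. Then $I<\infty$ means $\int^\infty m(R)\,dR/R<\infty$, which forces $m(R)\log R\to0$ and hence $\kappa=0$. For such noise, *the multiplicative equation is solvable exactly when the additive one is*. Section 8 shows that this fails in general.

**Method.** A solution is the density of a random shift of $W$, as in [14, 15]. We use a second moment restricted to good paths, as in [14], and freeze one of the two paths, as in [4]. At the borderline, the Khasminskii bounds for the different scales need not be summable. The main step is an almost-orthogonality estimate between scales (Section 5), combined with the regrouping used in the Cotlar–Stein lemma. For necessity, we detect the shift at places where the path lingers.

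## 2. Preliminaries

Put $a=2H-1$ and $\ell(v)=v\log(1/v)$. Define
$$f_v(x)=(p_v*f)(x)=\int e^{i\xi\cdot x}e^{-v\Psi(\xi)}\mu(d\xi),\qquad F(v)=f_v(0).$$
Separating small and large jumps and using (L1), we can write $p_v$ as a Schwartz density convolved with a probability measure. This justifies Parseval's identity here and in
$$0\le f_v\le F(v),\qquad \int e^{-v\Psi(\xi-\zeta)}\mu(d\xi)=\int e^{i\zeta\cdot x}p_v(x)f(dx)\le F(v).\tag{3}$$
The same inequality with a Gaussian in place of $p_v$ shows that $\mu$ is uniformly bounded on unit balls. Hence, with $d_0=(d+2)/\beta_0$,
$$\|\nabla f_v\|_\infty+\|\partial_vf_v\|_\infty=O(v^{-d_0})\qquad(v\to0).\tag{4}$$

We have $M(1/v)\le eF(v)$ and $F(v)=\int_0^\infty e^{-x}M(x/v)\,dx$. So, changing $\kappa$ and $\rho$ by bounded factors, we may take
$$\kappa=\limsup_{v\to0}v\,\ell(v)^aF(v),\qquad \rho=\limsup_{v\to0}vF(v).$$
Also $I$ is a constant multiple of $\int_0^\infty e^{-v}v^aF(v)\,dv$, so
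$$I<\infty\iff\int_0^1v^aF(v)\,dv<\infty.\tag{5}$$

Write $\mathbf E_{s,y}$ for the process started from $y$ at time $s$. We use Khasminskii's lemma, which is an iteration of the Markov property: if $V\ge0$ and $\mathbf E_{s,y}\int_s^TV(r,X_r)\,dr\le q$ for all $s,y$, then $\mathbf E\big(\int_0^TV(r,X_r)\,dr\big)^n\le n!\,q^n$.

Let $\mathcal A$ be the space of bounded measurable $h(s,y)$ with compact support in $s$, such that $\sup_s\|h(s,\cdot)\|_{L^1}<\infty$ and $\sup_s|\hat h(s,\xi)|$ decays faster than every power of $|\xi|$. For $h\in\mathcal A$ put
$$Y_{t,x}(h)=\int_0^t\Gamma h(t-r,x+X_r)\,dr .$$

**Lemma 4.** A jointly measurable, $\sigma(W)$-measurable, $L^1$-bounded field $u$ is a solution if and only if
$$\mathbb E\big[u(t,x)e^{iW(\varphi)}\big]=e^{-\|\varphi\|^2/2}\,\mathbf Ee^{i\lambda Y_{t,x}(\varphi)}\qquad\text{for all }\varphi\in\mathcal D\text{ and all }t,x.\tag{6}$$
A solution is unique, nonnegative and has mean one. Under the probability measure $u(t,x)\mathbb P$, the family $(W(h))_{h\in\mathcal A}$ has the law that $(W(h)+\lambda Y_{t,x}(h))_{h\in\mathcal A}$ has under $\mathbb P\otimes\mathbf P$.

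*Proof.* For $\Phi=e^{iW(\varphi)}$, equation (2) says that $S(t,x)=\mathbb E[\Phi u(t,x)]$ satisfies
$$S(t,x)=e^{-\|\varphi\|^2/2}+i\lambda\int_0^t\!\!\int p_{t-s}(x-y)\Gamma\varphi(s,y)S(s,y)\,dy\,ds .$$
Since $\Gamma\varphi$ is bounded, this equation has exactly one bounded solution. By iteration it is the right side of (6). Conversely, (6) gives (2) when $\phi$ is a trigonometric polynomial. Every $\phi\in C_b^\infty$ is, together with its gradient, a bounded pointwise limit of these. So (2) holds in general.

For $h\in\mathcal A$, let $h_{n,\epsilon}\in\mathcal D$ be a space-time mollification of $h1_{|y|\le n}$. Let $n\to\infty$ and then $\epsilon\to0$. By dominated convergence on the Fourier side, $h_{n,\epsilon}\to h$ in $\mathcal H$, and at each step $\Gamma h_{n,\epsilon}$ converges boundedly and pointwise. Thus (6) extends to $\mathcal A$.

Uniqueness of Fourier transforms now identifies the finite-dimensional marginals of the signed measure $u(t,x)\mathbb P$. They determine this measure and show that it is a probability measure. ∎

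Expanding (6) in powers of $\varphi$ identifies the Wiener chaos kernels. So a square-integrable solution is the classical one of [3, 11].

## 3. A truncated second moment suffices

Fix $T$, and let $X'$ be an independent copy of $X$. For $t\le T$ and $\eta>0$ put
$$L^t_\eta=\int_0^t\!\!\int_0^t\gamma(s-r)f_\eta(X_s-X'_r)\,dr\,ds .$$

**Proposition 5.** Suppose there are measurable sets $G$ of paths, with $\mathbf P(X\in G)$ arbitrarily close to $1$, such that
$$\limsup_{\eta\to0}\mathbf E\big[1_G(X)1_G(X')e^{\lambda^2L_\eta^T}\big]<\infty.\tag{7}$$
Then (1) has a solution on $[0,T]$, and $u(t,x)>0$ almost surely. If (7) holds with $G$ the set of all paths, the solution is square integrable.

*Proof.* Fix $(t,x)$. Let $h^\eta(s,y)=1_{[0,t]}(s)\,p_\eta(y-x-X_{t-s})$ and
$$Z_G^\eta=\mathbf E\Big[1_G(X)\exp\big(\lambda W(h^\eta)-\tfrac12\lambda^2\|h^\eta\|^2\big)\Big].$$
Write $u^\eta$ for this expression without the indicator. Then
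$$\mathbb E[Z_G^\eta Z_G^{\eta'}]=\chi(\eta+\eta'),\qquad \chi(\eta):=\mathbf E\big[1_G(X)1_G(X')e^{\lambda^2L^t_\eta}\big].$$
With $m(\mathbf s,\boldsymbol\xi)=\mathbf E[1_G(X)e^{i\sum\xi_k\cdot X_{s_k}}]$, the coefficient of $\lambda^{2n}/n!$ in $\chi(\eta)$ is
$$\int e^{-\eta\sum\Psi(\xi_k)}\Big[\int_{[0,t]^{2n}}\prod_k\gamma(s_k-r_k)\,m(\mathbf s,\boldsymbol\xi)\overline{m(\mathbf r,\boldsymbol\xi)}\,d\mathbf s\,d\mathbf r\Big]\mu^{\otimes n}(d\boldsymbol\xi).$$
The bracket is nonnegative because $\gamma$ is positive definite. So $\chi$ is nonincreasing, and by (7) it has a finite limit at $0$. Therefore, as $\eta,\eta'\to0$,
$$\mathbb E|Z_G^\eta-Z_G^{\eta'}|^2=\chi(2\eta)+\chi(2\eta')-2\chi(\eta+\eta')\to0 .$$

Since $\mathbb E|u^\eta-Z_G^\eta|=\mathbf P(X\notin G)$, the family $u^\eta$ is Cauchy in $L^1$. It is Cauchy in $L^2$ if no truncation is needed. Let $u(t,x)$ be its limit. As a pointwise $L^1$ limit of jointly measurable fields, $u$ has a jointly measurable version, and $\mathbb E|u(t,x)|=1$. Moreover
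$$\mathbb E[u^\eta e^{iW(\varphi)}]=e^{-\|\varphi\|^2/2}\,\mathbf Ee^{i\lambda\langle\varphi,h^\eta\rangle},\qquad \langle\varphi,h^\eta\rangle\to Y_{t,x}(\varphi).$$
This proves (6).

For positivity, take an orthonormal basis $(e_n)\subset\mathcal D$ of $\mathcal H$. Adding $z$ to the coordinate $W(e_n)$ multiplies $u^\eta$ by a factor between $\exp(\pm\lambda|z|t\|\Gamma e_n\|_\infty)$. The same holds for the limit. So, up to null sets, $\{u(t,x)=0\}$ is invariant under translation of each coordinate, and is therefore a tail event. Since $\mathbb Eu(t,x)=1$, it has probability zero. ∎

## 4. Good paths

For $0<v<1$ let $q(v)=1+\int_v^{T+1}F(r)\,dr$.

**Lemma 6.** There is a constant $C_1$, depending only on $\Psi$, with the following property. For every $K$, almost surely, for all sufficiently small $v$,
$$\sup_{|y|\le K}\int_0^Tf_v(y-X_r)\,dr\le\Theta(v):=C_1\,q(v)\log(1/v).\tag{8}$$

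*Proof.* Fix $v$ and $y$. From any starting point, the integral has expectation at most $q(v)$. By Khasminskii's lemma,
$$\mathbf P\Big(\int_0^Tf_v(y-X_r)\,dr>2Nq(v)\log(1/v)\Big)\le2v^N .$$
Cover $[2^{-k-1},2^{-k}]\times\{|y|\le K\}$ by a grid of mesh $2^{-k(d_0+1)}$. It has $O(2^{k(d_0+1)(d+1)})$ points. Take $N=(d_0+1)(d+1)+1$. By Borel–Cantelli, the bound $2Nq(v)\log(1/v)$ holds at all grid points for large $k$.

Compare an arbitrary $(v,y)$ with a neighbouring grid point $(v',y')$ having $v'\ge v$. By (4) the error is $O(2^{-k})$. Since $q(v)\log(1/v)$ is decreasing, $C_1=2N+1$ works. ∎

Let $G$ be the set of paths that stay in $\{|y|\le K\}$ on $[0,T]$ and satisfy (8) for all $v\le2\delta_0$. Taking $K$ large and then $\delta_0\le e^{-2}$ small makes $\mathbf P(X\in G)$ as close to $1$ as we wish. We are free to decrease $\delta_0$ further.

For $\omega\in G$ and $\eta\le\delta_0$ define the bounded potential
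$$V(s,y)=1_{s\le T}\,1_{|y|\le K}\int_0^s\gamma(w)f_\eta(y-\omega_{s-w})\,dw,\qquad A=\int_0^TV(s,X_s)\,ds.\tag{9}$$
If $X\in G$ and $X'=\omega$, then $A$ is the part of $L_\eta^T$ with $r<s$. By symmetry and Cauchy–Schwarz, (7) follows from
$$\sup_{\omega\in G,\ \eta\le\delta_0}\mathbf Ee^{2\lambda^2A}<\infty.\tag{10}$$
All estimates in the rest of this section and in Section 5 are uniform in $\omega$ and $\eta$.

**Lemma 7.** Suppose $\int_0^{\delta_0}\Theta(v)\,dv<\infty$, and let $V_*(y)=1_{|y|\le K}\int_0^Tf_\eta(y-\omega_r)\,dr$. Then $\mathbf E\exp\big(\theta\int_0^TV_*(X_s)\,ds\big)$ is uniformly bounded for each $\theta>0$.

*Proof.* Let $|y|\le K$. Then $\mathbf EV_*(y+X_v)$ is at most $\Theta(v+\eta)\le\Theta(v)$ for $v\le\delta_0$, and at most $TF(\delta_0)$ for $v\ge\delta_0$. So for large $\Lambda$,
$$\int_0^\infty e^{-\Lambda v}\,\mathbf EV_*(y+X_v)\,dv\le\frac1{2\theta}.$$
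By the Markov property, the $n$th term of the exponential series is at most $e^{\Lambda T}2^{-n}$. ∎

*Proof of Theorem 1(3).* The hypothesis gives $\int_0^1v\log(1/v)F(v)\,dv<\infty$. By Fubini, $\Theta$ is integrable at $0$. When $H=1$ we have $V\le V_*$, so Lemma 7 gives (10). Apply Proposition 5 and Lemma 4. ∎

## 5. The multiscale estimate

We now prove Theorem 1(1). Assume $0<a<1$, $I<\infty$ and $\kappa<\kappa'<\infty$.

### Estimates at one scale

For small $v$ we have $F(v)\le\kappa'v^{-1}\ell(v)^{-a}$ and $\ell'(v)/\ell(v)\ge1/(2v)$. Integrating, and decreasing $\delta_0$ if necessary, we obtain
$$q(\delta)\le C\kappa'\ell(\delta)^{-a},\qquad\int_0^\delta\Theta(v)\,dv\le C\kappa'\ell(\delta)^{1-a}\qquad(\delta\le\delta_0).\tag{11}$$

Let $V_j$ be the part of (9) with $2^{-j-1}<w\le2^{-j}$, and put $A_j(J)=\int_JV_j(s,X_s)\,ds$. The bound $f_{v+\eta}\le F(v)$ gives
$$\mathbf E_{s,y}V_j(s+v,X_{s+v})\le a^{-1}2^{-aj}F(v)\qquad\text{for all }y.\tag{12}$$
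Bounding $\gamma$ instead, and using (8), gives
$$\mathbf E_{s,y}V_j(s+v,X_{s+v})\le2^{(1-a)(j+1)}\Theta(v)\qquad\text{for }|y|\le K,\ v\le\delta_0 .$$
Let $\mathcal K=[0,T]\times\{|y|\le K\}$. By (11) there is $\varepsilon=C\kappa'$ such that, for $z=(s,y)\in\mathcal K$ and $\delta\le\delta_0$,
$$\mathbf E_zA_j[s+\delta,\infty)\le\varepsilon\,(2^j\ell(\delta))^{-a},\qquad\mathbf E_zA_j[s,s+\delta]\le\varepsilon\,(2^j\ell(\delta))^{1-a}.\tag{13}$$

Fix $i_0$ with $2^{-i_0}\le\ell(\delta_0)$. For $j\ge i_0$, choosing $\delta$ with $\ell(\delta)=2^{-j}$ gives
$$\mathbf E_zA_j[s,\infty)\le2\varepsilon\qquad(z\in\mathcal K).\tag{14}$$
The potential $V_j$ vanishes outside $\mathcal K$. So the Markov property gives, for *every* $z=(s,y)$, every interval $J\subset[s,\infty)$ and $j\ge i_0$,
$$\mathbf E_zA_j(J)^2\le4\varepsilon\,\mathbf E_zA_j(J).\tag{15}$$
If $|J|\le\delta\le\delta_0$, it also gives
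$$\mathbf E_zA_j(J)^2\le2\varepsilon\,(2^j\ell(\delta))^{1-a}\,\mathbf E_zA_j(J).\tag{16}$$

### Summing the scales

The bounds (14) cannot be summed over $j$. The next lemma overcomes this. Put
$$b_i=a^{-1}2^{-2Hi}F(2^{-i-2}).$$
By (5), $\sum_ib_i<\infty$.

**Lemma 8.** There is $Q=Q(H)$ with the following property. Let $8Q\varepsilon\theta\le1$ and $i\ge i_0$, and let $J\subset[s_0+2^{-i-2},s_0+2^{-i}]$ be an interval. Then for every $y_0\in\mathbb R^d$,
$$\mathbf E_{s_0,y_0}\exp\Big(\theta\sum_{j\ge i}A_j(J)\Big)\le1+2Q\theta b_i .$$

*Proof.* Define positive operators
$$U_jg(s,y)=\mathbf E_{s,y}\int_{J\cap[s,\infty)}V_j(r,X_r)g(r,X_r)\,dr .$$
For a product $U$ of these, let $\|U\|=\sup_{\mathcal K}U1$. This norm is submultiplicative, since $U_jg$ depends only on $g|_{\mathcal K}$. With $z_0=(s_0,y_0)$, the expectation in the lemma equals
$$1+\sum_{n\ge1}\theta^n\sum_{j_1,\dots,j_n\ge i}U_{j_1}\cdots U_{j_n}1(z_0).\tag{17}$$
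Put $\nu=2^{-\min(a,1-a)/8}<1$.

*Step 1: passing to a finer scale is costly.* We claim that
$$\|U_j\|\le4\varepsilon,\qquad\|U_jU_l\|\le(4\varepsilon)^2\nu^{2(l-j)_+}.\tag{18}$$
By (14), only the second bound with $l>j$ needs proof. Choose $\delta$ with $\ell(\delta)=2^{-(j+l)/2}$. For $z=(s,y)\in\mathcal K$,
$$U_jU_l1(z)\le\mathbf E_z\iint_{s<r<r'}A_j(dr)\,A_l(dr').$$
By the Markov property, (13) and (14), the region $r'-r>\delta$ contributes at most $2\varepsilon^22^{-a(l-j)/2}$.

For the other region, let $J_k=[s+k\delta,s+(k+1)\delta)$. By Cauchy–Schwarz, its contribution is at most
$$\sum_k\mathbf E_z\big[A_j(J_k)A_l(J_k\cup J_{k+1})\big]\le\Big(\sum_k\mathbf E_zA_j(J_k)^2\Big)^{1/2}\Big(\sum_k\mathbf E_zA_l(J_k\cup J_{k+1})^2\Big)^{1/2}.$$
The first sum on the right is at most $4\varepsilon^22^{-(1-a)(l-j)/2}$, by (16) and (14). The second is at most $16\varepsilon^2$, by (15) and (14). So this region contributes at most $8\varepsilon^22^{-(1-a)(l-j)/4}$. This proves (18).

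*Step 2: the first factor.* By (12) and the position of $J$,
$$U_j1(z_0)=\mathbf E_{z_0}A_j(J)\le b_i2^{-a(j-i)}.$$
By Cauchy–Schwarz and (15),
$$U_jU_l1(z_0)\le\mathbf E_{z_0}[A_j(J)A_l(J)]\le4\varepsilon b_i2^{-a(l-i)/2}.$$
Since $(l-j)_+\le l-i$, we conclude that
$$U_j1(z_0)\le b_i\nu^{2(j-i)},\qquad U_jU_l1(z_0)\le4\varepsilon b_i\nu^{2(l-j)_+}.\tag{19}$$

*Step 3: two groupings.* Put $j_0=i$ and $k_m=j_m-j_{m-1}$. Group the product in (17) in the two ways
$$U_{j_1}(U_{j_2}U_{j_3})(U_{j_4}U_{j_5})\cdots\qquad\text{and}\qquad(U_{j_1}U_{j_2})(U_{j_3}U_{j_4})\cdots .$$
Apply (19) to the first group and (18) to the others. Each grouping gives the bound $b_i(4\varepsilon)^{n-1}\prod_m\nu^{2(k_m)_+}$. The product runs over odd $m\le n$ in the first case and over even $m\le n$ in the second. Taking the geometric mean,
$$U_{j_1}\cdots U_{j_n}1(z_0)\le b_i(4\varepsilon)^{n-1}\nu^{\sum_m(k_m)_+}.$$

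Because $\sum_mk_m=j_n-i\ge0$, we have $\sum_m(k_m)_+\ge\frac12\sum_m|k_m|$. With $Q=\sum_{k\in\mathbb Z}\nu^{|k|/2}$, the inner sum in (17) is therefore at most $b_i(4\varepsilon)^{n-1}Q^n$. Summing over $n$ proves the lemma. ∎

### Proof of Theorem 1(1)

Let $\theta=10\lambda^2$. If $\lambda^2\kappa<c$, we can choose $\kappa'$ so that $8Q\varepsilon\theta\le1$. Put $\tau_0=2^{-i_0-1}$. Since $V_j(s,\cdot)=0$ for $s\le2^{-j-1}$, we have
$$A=A_*+\sum_{i\ge i_0}B_i+\sum_{2\le m\le T/\tau_0}B'_m .$$
Here $A_*$ is the contribution of $w>2^{-i_0}$, and
$$B_i=\sum_{j\ge i}A_j[2^{-i-1},2^{-i}],\qquad B'_m=\sum_{j\ge i_0}A_j[m\tau_0,(m+1)\tau_0].$$

The kernel $\gamma$ is bounded on $w>2^{-i_0}$. So by (11) and Lemma 7, $\mathbf Ee^{\theta A_*}$ is uniformly bounded.

Apply Lemma 8 to $B_i$ with $s_0=2^{-i-2}$. This is the right endpoint of the time interval of $B_{i+2}$. The Markov property and monotone convergence give, for either parity class of $i$,
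$$\mathbf E\exp\Big(\theta\sum_iB_i\Big)\le\prod_{i\ge i_0}(1+2Q\theta b_i)<\infty .$$
Likewise, apply Lemma 8 to $B'_m$ with $i=i_0$ and $s_0=(m-1)\tau_0$. For either parity class of $m$ this gives the bound $(1+2Q\theta b_{i_0})^{T/\tau_0}$.

Hölder's inequality with these five factors proves (10). Proposition 5 and Lemma 4 complete the proof. ∎

## 6. Necessity

We prove Theorem 1(2). Let $u$ be a solution on $[0,T]$. Put $Y=Y_{T,0}$ and $\mathbb Q=u(T,0)\mathbb P$. We may assume $\mu\neq0$.

### The condition $I<\infty$

Suppose $I=\infty$. For $s\le T$ define elements of $\mathcal A$ by
$$m^\eta_{s,y}(T-r,\cdot)=1_{[s,T]}(r)\,p_{r-s+\eta}(\cdot-y),\qquad m^\eta=m_{0,0}^\eta .$$
Then
$$\|m^\eta_{s,y}\|^2\le N_\eta:=\|m^\eta\|^2=\int_0^T\!\!\int_0^T\gamma(r-r')F(r+r'+2\eta)\,dr\,dr'.$$
Since $\gamma(r-r')\ge(r+r')^{a-1}$, (5) shows that $N_\eta\uparrow\infty$ as $\eta\downarrow0$.

Let $h=m^{2\eta}/N_\eta$. Then $\Gamma h\ge0$ and $\|h\|^2\le1/N_\eta$. By Cauchy–Schwarz,
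$$\mathbf E_{s,y}\int_s^T\Gamma h(T-r,X_r)\,dr=\frac{\langle m^\eta,m^\eta_{s,y}\rangle}{N_\eta}\le1,$$
with equality at $(s,y)=(0,0)$. Thus $\mathbf EY(h)=1$, and Khasminskii's lemma gives $\mathbf EY(h)^2\le2$. By the Paley–Zygmund inequality, $\mathbf P(Y(h)\ge\frac12)\ge\frac18$.

Lemma 4 now gives $\mathbb Q(W(h)\ge\lambda/2)\ge\frac1{16}$ for every $\eta$. But $\mathbb P(W(h)\ge\lambda/2)\to0$. This contradicts $\mathbb Q\ll\mathbb P$.

### The cost of lingering

The next bound is of Donsker–Varadhan type. Put $c_1=C_0^{-5}$.

**Lemma 9.** For $v\le\frac14$ and all $\theta,\tau>0$,
$$\mathbf E\exp\Big(\theta\int_0^\tau f_v(X_r)\,dr\Big)\ge C_0^{-1}\exp\big(c_1\theta\tau F(v)-C_0\tau/v\big).$$

*Proof.* Let $\Pi(v)=\int e^{-v\Psi}d\xi=(2\pi)^dp_v(0)$. Since $\sqrt\Psi$ is subadditive, $\Psi(\xi+\zeta)\le2\Psi(\xi)+2\Psi(\zeta)$. Hence
$$\int e^{-4v\Psi(\xi-\zeta)-v\Psi(\zeta)/2}\,d\zeta\ge e^{-v\Psi(\xi)}\,\Pi(5v).$$
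Integrating against $\mu(d\xi)$ and using (3) gives $F(4v)\Pi(v/2)\ge F(v)\Pi(5v)$. By (L2), $F(v)\le C_0^4F(4v)$.

Let $g=p_v/\|p_v\|_2$. By (L2),
$$\|g\|_1\|g\|_\infty\le C_0,\qquad(g,-\mathcal Lg)_{L^2}=\frac1{\Pi(2v)}\int\Psi e^{-2v\Psi}d\xi\le\frac{C_0}v,$$
and
$$\widehat{g^2}(\xi)=\frac1{\Pi(2v)}\int e^{-v\Psi(\zeta)-v\Psi(\xi-\zeta)}d\zeta\ge C_0^{-1}e^{-2v\Psi(\xi)} .$$
So $\int f_vg^2\,dx\ge C_0^{-1}F(3v)\ge c_1F(v)$. The spectral theorem and Jensen's inequality give
$$(g,e^{\tau(\mathcal L+\theta f_v)}g)_{L^2}\ge\exp\big(c_1\theta\tau F(v)-C_0\tau/v\big).$$

By the Feynman–Kac formula, the left side is at most $C_0\sup_x\mathbf E\exp\big(\theta\int_0^\tau f_v(x+X_r)\,dr\big)$. The supremum is attained at $x=0$. Indeed, the joint characteristic functions of $X$ are positive, so each function $x\mapsto\mathbf E\prod_kf_v(x+X_{r_k})$ is the Fourier transform of a positive measure. ∎

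### The condition $\lambda^2\kappa\le C$

All limits here are as $v\to0$. Put
$$\vartheta=\frac{2C_0}{c_1v},\qquad\tau=\frac{\log(1/v)}{2\vartheta}=\frac{c_1}{4C_0}\,\ell(v),\qquad S=\frac1{F(v)}\int_0^\tau f_v(X_r)\,dr\in[0,\tau].$$
By Lemma 9,
$$C_0^{-1}e^{c_1\vartheta\tau/2}\le\mathbf Ee^{\vartheta S}\le e^{c_1\vartheta\tau/4}+e^{\vartheta\tau}\,\mathbf P(S\ge c_1\tau/4).$$
Hence $\mathbf P(S\ge c_1\tau/4)\ge e^{-\vartheta\tau}=\sqrt v$ for small $v$.

There are $\lfloor T/\tau\rfloor\gg v^{-1/2}$ intervals $J_m=[m\tau,(m+1)\tau]$ in $[0,T]$, and the increments of $X$ on them are independent. So with probability tending to one, some $m$ satisfies
$$\int_{J_m}f_v(X_r-X_{m\tau})\,dr\ge c_1\tau F(v)/4 .$$
Also $\sup_{r\le T}|X_r|\le1/(2v)$ with probability tending to one. By (4), we may then replace $X_{m\tau}$ by a point $y$ of the grid $v^{d_0+1}\mathbb Z^d\cap\{|y|\le1/v\}$. The error is $O(\tau v)=o(\tau F(v))$. The number of pairs $(m,y)$ is at most $v^{-N}$, where $N=d(d_0+2)+2$.

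For these pairs, let $h_{m,y}(s,\cdot)=1_{J_m}(T-s)\,p_v(\cdot-y)$. Then
$$\Gamma h_{m,y}(T-r,x)\ge\tau^a1_{J_m}(r)f_v(x-y),\qquad\|h_{m,y}\|^2\le C\tau^{2H}F(v).$$
Therefore, with $\mathbf P$-probability tending to one,
$$\max_{m,y}Y(h_{m,y})\ge c_1\tau^{2H}F(v)/8.\tag{20}$$

By a Gaussian union bound, the event
$$\max_{m,y}|W(h_{m,y})|\le x_v:=C\sqrt{\tau^{2H}F(v)\log(1/v)}$$
has $\mathbb P$-probability tending to one. Since $\mathbb Q\ll\mathbb P$, so does its $\mathbb Q$-probability. By Lemma 4, both $\max|W(h_{m,y})|$ and $\max|W(h_{m,y})+\lambda Y(h_{m,y})|$ are at most $x_v$ with $\mathbb P\otimes\mathbf P$-probability tending to one.

Comparing with (20) gives $\lambda c_1\tau^{2H}F(v)/8\le2x_v$ for all small $v$. That is,
$$\lambda^2\ell(v)^{2H}F(v)\le C\log(1/v).$$
Since $\ell(v)^{2H}/\log(1/v)=v\ell(v)^a$, we obtain $\lambda^2\kappa\le C$. This completes the proof of Theorem 1. ∎

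## 7. Proof of Theorem 2

**Part 1.** We follow the moment method of [3, 11]. The Hardy–Littlewood inequality and its tensor powers [13, 3] state that, for $g\ge0$,
$$\int_{[0,T]^{2n}}\prod_k\gamma(s_k-r_k)\,g(\mathbf s)g(\mathbf r)\,d\mathbf s\,d\mathbf r\le C^n\|g\|_{L^{1/H}([0,T]^n)}^2 .$$
For $H=1$ this is trivial.

The kernel $\psi(\mathbf s,\mathbf r)=\mathbf E\prod_kf_\eta(X_{s_k}-X'_{r_k})$ is positive definite, so $\psi(\mathbf s,\mathbf r)^2\le\psi(\mathbf s,\mathbf s)\psi(\mathbf r,\mathbf r)$. For $0=s_0<s_1<\dots<s_n$, the Markov property gives $\psi(\mathbf s,\mathbf s)\le\prod_kF(s_k-s_{k-1})$. Inserting the factor $e^{n-ns_n/T}\ge1$, we get
$$\mathbf E(L_\eta^T)^n\le C^n\Big[n!\,e^n\Big(\int_0^Te^{-nv/T}F(v)^{1/(2H)}dv\Big)^n\Big]^{2H}.$$

Let $\rho<\rho'<\infty$. Since $2H>1$, the inner integral is finite. For large $n$ it is at most $C(\rho')^{1/(2H)}(T/n)^{1-1/(2H)}$. So for large $n$, uniformly in $\eta$,
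$$\mathbf E(L_\eta^T)^n\le(C\rho'T^{2H-1}n)^n .$$
If $\lambda^2T^{2H-1}\rho<c$, then (7) holds without truncation, and Proposition 5 applies.

**Part 2.** For $h\in\mathcal A$, Lemma 4 and Hölder's inequality give
$$e^{\|h\|^2/2}\,\mathbf Ee^{\lambda Y_{t,x}(h)}=\mathbb E\big[u(t,x)e^{W(h)}\big]\le\|u(t,x)\|_p\exp\Big(\frac{p\|h\|^2}{2(p-1)}\Big).$$
Take $h(s,y)=\theta1_{[0,t]}(s)p_v(y-x)$. Then
$$Y_{t,x}(h)\ge\theta t^a\int_0^tf_v(X_r)\,dr,\qquad\|h\|^2\le C\theta^2t^{2H}F(v).$$
By Lemma 9,
$$\log\|u(t,x)\|_p\ge\Big(c_1\lambda\theta-\frac{C\theta^2}{p-1}\Big)t^{2H}F(v)-\frac{C_0t}v-\log C_0 .$$
Optimize over $\theta$, multiply by $v$, and let $v\to0$. This yields $(p-1)\lambda^2t^{2H-1}\rho\le C$. ∎

## 8. The logarithmic condition is not redundant

Let $\mathcal L=\Delta$, $d\ge4$, $\frac12<H<1$ and $\sigma>0$. Put $v_n=e^{-2^n}$ and
$$f=\sum_{n\ge1}2^{-\sigma n}\,v_n^{d/2-2H}\,p_{v_n}.$$
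This function is positive, positive definite, integrable, radially decreasing and smooth away from $0$. For $v\le1$,
$$v^{2H}F(v)\asymp\sum_n2^{-\sigma n}\min\big\{(v/v_n)^{2H},\,(v_n/v)^{d/2-2H}\big\}.$$
Each minimum decays exponentially in $|\log(1/v)-2^n|$. So by (5), $I<\infty$ for every $\sigma>0$, and the additive equation always has a random field solution. On the other hand, $\kappa\asymp\limsup_n2^{(2H-1-\sigma)n}$. Theorem 1 gives three cases.

* If $\sigma>2H-1$, then (1) has a global solution for every $\lambda$.
* If $\sigma=2H-1$, then (1) has a global solution for small $\lambda$, and not even a local solution for large $\lambda$.
* If $\sigma<2H-1$, then (1) has no solution for any $\lambda>0$.

So the equivalence between additive and multiplicative solvability, valid for noise white in time, fails for every $H\in(\frac12,1)$.

## References

1. R. M. Balan, *Some linear SPDEs driven by a fractional noise with Hurst index greater than 1/2*, arXiv:1102.3992.
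2. R. M. Balan, D. Conus, *A note on intermittency for the fractional heat equation*, Statist. Probab. Lett. 95 (2014).
3. R. M. Balan, C. A. Tudor, *Stochastic heat equation with multiplicative fractional-colored noise*, J. Theoret. Probab. 23 (2010); arXiv:0812.1913.
4. M. Birkner, *A condition for weak disorder for directed polymers in random environment*, Electron. Commun. Probab. 9 (2004).
5. X. Chen, A. Deya, C. Ouyang, S. Tindel, *Moment estimates for some renormalized parabolic Anderson models*, Ann. Probab. 49 (2021).
6. Z.-Q. Chen, Y. Hu, *Solvability of parabolic Anderson equation with fractional Gaussian noise*, arXiv:2101.05997.
7. R. C. Dalang, *Extending martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s*, Electron. J. Probab. 4 (1999).
8. M. Foondun, D. Khoshnevisan, *On the stochastic heat equation with spatially-colored random forcing*, Trans. Amer. Math. Soc. 365 (2013).
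9. Y. Hu, *Chaos expansion of heat equations with white noise potentials*, Potential Anal. 16 (2002).
10. Y. Hu, J. Huang, D. Nualart, S. Tindel, *Stochastic heat equations with general multiplicative Gaussian noises: Hölder continuity and intermittency*, Electron. J. Probab. 20 (2015).
11. Y. Hu, D. Nualart, *Stochastic heat equation driven by fractional noise and local time*, Probab. Theory Related Fields 143 (2009).
12. Z. Li, J. Song, R. Wei, H. Zhang, *On a fractional stochastic heat equation arising from the disordered pinning model*, arXiv:2603.01823.
13. J. Mémin, Y. Mishura, E. Valkeila, *Inequalities for the moments of Wiener integrals with respect to a fractional Brownian motion*, Statist. Probab. Lett. 51 (2001).
14. J. Quastel, A. Ramírez, B. Virág, *KPZ fluctuations in the planar stochastic heat equation*, arXiv:2210.13607.
15. A. Shamov, *On Gaussian multiplicative chaos*, J. Funct. Anal. 270 (2016).
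16. J. Song, *On a class of stochastic partial differential equations*, Stochastic Process. Appl. 127 (2017).
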